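\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\L}{\Lambda}
\newcommand{\C}{\mathcal{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\Vl}{V_{\mathrm{loc}}}
\newcommand{\Zsep}{Z^{\mathrm{sep}}}
\numberwithin{equation}{section}

\title[Equilibrium measures in partial hyperbolicity]{A short proof of uniqueness of equilibrium measures for some partially hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Climenhaga, Pesin, and Zelerowicz on transitive partially hyperbolic sets with Lyapunov stable center-stable bundle. For a potential with the Bowen property, the averaged pushforwards of the Carath\'eodory measure on any local unstable leaf converge to the unique equilibrium measure, which is Gibbs and has local product structure. We control the leaf measures by two elementary operations on covers. We deduce uniqueness from a general fact with a one-page proof: for any continuous map of a compact metric space, expansive or not, an ergodic Gibbs measure is the only equilibrium measure.
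\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Results}

\section{Introduction}

Let $f$ be a continuous map of a compact metric space and let $\ph$ be a continuous real function on that space. An invariant probability measure that maximizes $h_\mu(f)+\int\ph\,d\mu$ is an \emph{equilibrium measure} for $\ph$. On a transitive locally maximal hyperbolic set, each H\"older function has exactly one such measure \cite{Bow75}.

Climenhaga, Pesin, and Zelerowicz \cite[Theorem 4.7]{CPZ} extended this to partially hyperbolic sets under two main hypotheses:
\begin{itemize}
\item the map is transitive, and nearby points on a center-stable leaf stay close under all forward iterates;
\item Birkhoff sums of $\ph$ have bounded distortion along unstable and center-stable leaves.
\end{itemize}
They obtain the equilibrium measure by iterating and averaging a measure of Hausdorff type on an unstable leaf, and they describe its conditional measures. Their applications include time-$1$ maps of Anosov flows and of frame flows.

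In this paper we prove their theorem, with the same hypotheses and all of its conclusions, by a much shorter argument. There are three changes.
\begin{itemize}
\item \emph{Uniqueness is separated from the geometry.} The proof in \cite{CPZ} uses the unstable entropy theory of Hu, Hua, and Wu \cite{HHW}, refining partitions by rectangles, and a second Hopf argument. We replace all of this by Theorem \ref{thm:unique}, which says that an ergodic Gibbs measure is always the unique equilibrium measure. Its proof is a volume count in a Cartesian power of the space.
\item \emph{The pressure is identified last.} We build the leaf measure from the growth rate $\alpha$ of leafwise partition sums. The Gibbs property then forces $\alpha$ to be the pressure, so leafwise and global partition sums never have to be compared. Changes of scale are made by shifting time.
\item \emph{Only a product estimate is passed to the limit.} We show that a limit measure is locally a product, up to a bounded density. The statements about conditional measures then follow from Fubini's theorem.
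\end{itemize}

We now describe earlier work and what we take from it. Measures on unstable leaves with prescribed scaling go back to Sinai and Margulis. In Margulis's construction \cite{Mar}, as in ours, the scaling constant is identified after the measures are built. Hamenst\"adt \cite{Ham} and Hasselblatt \cite{Has} realized these measures as Hausdorff measures, and the definition in \cite{CPZ} uses the Carath\'eodory construction of \cite{Pes}. Averaging the iterates of a leaf measure, and discarding leaves that do not cross a given box, is the method of Pesin and Sinai \cite{PS}. The use of almost multiplicative partition sums is due to Bowen \cite{Bow74}. The closest work is \cite{CPZ} itself. We keep its overall plan, and our Lemma \ref{lem:trans}, Proposition \ref{prop:Z}, Corollary \ref{cor:m}, and \S\S\ref{sec:gibbs}--\ref{sec:hopf} are streamlined versions of arguments given there.

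Carrasco and Rodriguez Hertz \cite{CRH} found a different proof of uniqueness for certain potentials when $f$ is a $C^2$ center isometry with minimal strong foliations. It uses a fixed point theorem and methods of Ledrappier and Young. Parmenter and Pollicott \cite{PP} and Dong and Qiao \cite{DQ} construct equilibrium measures for all continuous potentials in related settings, where uniqueness cannot be expected.

For expansive maps, Theorem \ref{thm:unique} is due to Bowen \cite{Bow74}; see also \cite{CT}. Climenhaga, Thompson, and Wang \cite{CTW} recently gave another uniqueness argument for expansive flows, based on comparing Birkhoff averages. Our proof starts from the classical fact that equilibrium measures are tangent to the pressure function \cite[\S9.5]{Wal}. For lattice systems, Chazottes and Redig \cite{CR} also derive uniqueness from bounds on exponential moments. We do not know a reference for Theorem \ref{thm:unique} without an expansivity hypothesis.

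The setting is described in \S\S\ref{sec:prelim}--\ref{sec:car}, and the results are stated in \S\ref{sec:results}. The proofs are in \S\S\ref{sec:ref}--\ref{sec:unique}. They use the local invariant manifold theory needed to state the theorem, the variational principle, the ergodic theorem, and basic measure theory.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partially hyperbolic sets}

Let $M$ be a compact connected Riemannian manifold, let $U\subset M$ be open, and let $f\colon U\to M$ be a diffeomorphism onto its image. Let $\L=f(\L)\subset U$ be compact, with a continuous invariant splitting $T_\L M=E^{cs}\oplus E^u$. We assume that there are $0<\chi'<\chi$ with $\chi>1$ such that $\|Dfv\|\le\chi'\|v\|$ on $E^{cs}$ and $\|Dfv\|\ge\chi\|v\|$ on $E^u$. A \emph{$cs$-curve} is a curve tangent to a fixed $Df^{-1}$-invariant cone field around $E^{cs}$. The first two hypotheses of \cite{CPZ} are as follows.
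\begin{enumerate}[label=\upshape{(C\arabic*)}]
\item\label{C1} For each $\theta>0$ there is $\delta>0$ with this property: if a curve $\gamma\subset U$ has length at most $\delta$ and $f^n\gamma$ is a $cs$-curve in $U$ for some $n\ge0$, then $f^n\gamma$ has length at most $\theta$.
\item\label{C2} $f|\L$ is topologically transitive: for nonempty relatively open $O,O'\subset\L$ there is $j\ge0$ with $f^jO\cap O'\ne\emptyset$.
\end{enumerate}
Under \ref{C1}, each $x\in\L$ has local leaves $\Vl^u(x)$ and $\Vl^{cs}(x)$ that depend continuously on $x$; see \cite[\S\S6.2, 6.4]{KH} and \cite{HHU}. In exponential coordinates they are graphs over the $\tau$-balls in $E^u(x)$ and $E^{cs}(x)$. As in \cite{CPZ}, the size $\tau$ is fixed and sufficiently small. The third hypothesis is
\begin{enumerate}[label=\upshape{(C\arabic*)},resume]
\item\label{C3} $\Vl^u(x)\cap\Vl^{cs}(y)\subset\L$ for all $x,y\in\L$.
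\end{enumerate}
From now on all points and balls are taken in $\L$. We write $V^u(x)=\Vl^u(x)\cap\L$ and $V^{cs}(x)=\Vl^{cs}(x)\cap\L$.

\subsection{Local product structure and rectangles}

Write $[x,y]$ for the point of $V^u(x)\cap V^{cs}(y)$, when it exists. We use the following standard properties of the local leaves.
\begin{enumerate}[label=\upshape{(G\arabic*)}]
\item\label{G1} $V^u(x)\subset B(x,2\tau)$. There is $\lambda\in(0,1)$ such that $f^{-1}$ maps $V^u(x)$ into $V^u(f^{-1}x)$ and multiplies distances between its points by at most $\lambda$.
\item\label{G2} Let $y\in V^u(x)$. If $z$ shares a local unstable leaf with $y$ and $d(x,z)<\tau/2$, then $z\in V^u(x)$. If $d(fx,fy)<\tau/2$, then $fy\in V^u(fx)$.
\item\label{G3} There is $r_0>0$ such that $[x,y]$ is defined and uniformly continuous on the set of pairs with $d(x,y)<r_0$. We have $[x,x]=x$, and $[[x,y],z]=[x,z]=[x,[y,z]]$ for points at mutual distance less than $r_0$.
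\item\label{G4} For each $\theta>0$ there is $\delta>0$ such that if $y\in V^{cs}(x)$ and $d(x,y)<\delta$, then $d(f^kx,f^ky)<\theta$ for all $k\ge0$.
\end{enumerate}
The first two hold because, for small $\tau$, local unstable leaves and their images are nearly flat discs that agree where they overlap. The third comes from transversality and \ref{C3}. The fourth is \ref{C1} applied to a short curve in $\Vl^{cs}(x)$. When the conclusion of \ref{G4} holds, we say that $x$ and $y$ have \emph{$\theta$-close orbits}.

A \emph{rectangle} is a closed set $R\subset\L$ such that $[x,y]$ exists and lies in $R$ for all $x,y\in R$. The sets $V_R^u(y)=V^u(y)\cap R$, $y\in R$, form a measurable partition of $R$. We write $\mu_y^u$ for the conditional measures of $\mu|_R$ on these sets, and put $V_R^{cs}(y)=V^{cs}(y)\cap R$.

For $p\in R$, the map $(z,w)\mapsto[w,z]$ identifies $V_R^u(p)\times V_R^{cs}(p)$ with $R$. A measure $\mu$ has \emph{local product structure} if, for every sufficiently small rectangle $R$ with $\mu(R)>0$, the measure $\mu|_R$ is equivalent to a product measure in these coordinates. Holonomies act as the identity in these coordinates, so by Fubini's theorem they are then absolutely continuous with respect to the conditional measures.

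\subsection{Equilibrium measures}

The following definitions make sense for any continuous map of a compact metric space. Put $S_n\ph=\sum_{k<n}\ph\circ f^k$ and $d_n(x,y)=\max_{0\le k<n}d(f^kx,f^ky)$, and let $B_n(x,\eps)$ be the open $d_n$-ball. A set is \emph{$(n,\eta)$-separated} if its points are at mutual $d_n$-distance at least $\eta$. Let $\Zsep_n(\ph,\eta)$ be the supremum of $\sum_{z\in F}e^{S_n\ph(z)}$ over such sets $F$. By \cite[Theorems 9.4 and 9.10]{Wal}, the topological pressure satisfies
\begin{equation}\label{eqn:P}
P(\ph)=\lim_{\eta\to0}\liminf_{n\to\infty}\frac1n\log\Zsep_n(\ph,\eta)
=\sup_\nu\Big(h_\nu(f)+\int\ph\,d\nu\Big),
\end{equation}
where $\nu$ ranges over invariant Borel probability measures.

An invariant probability measure $\mu$ is \emph{Gibbs with exponent $\alpha\in\RR$} if for every sufficiently small $\eps>0$ there is $Q(\eps)\geq1$ such that
\begin{equation}\label{eqn:gibbs}
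Q(\eps)^{-1}\le\frac{\mu(B_n(x,\eps))}{e^{S_n\ph(x)-n\alpha}}\le Q(\eps)
\quad\text{for all $x$ and all $n\ge1$}.
\end{equation}
The \emph{Gibbs property} is the case $\alpha=P(\ph)$. For a continuous function $\psi$ we write $\omega_\psi(\eps)=\sup\{|\psi(x)-\psi(y)|:d(x,y)<\eps\}$.

\section{Carath\'eodory measures on unstable leaves}\label{sec:car}

Fix $0<r<\tau/3$ and put $B_n^u(x,\eps)=B_n(x,\eps)\cap V^u(x)$. The \emph{reference measure} of \cite{CPZ}, with $\C=(\ph,r)$, is defined for $A\subset V^u(x)$ by
\begin{equation}\label{eqn:mC}
m_x^\C(A)=\lim_{N\to\infty}\inf\sum_i e^{S_{n_i}\ph(x_i)-n_iP(\ph)}.
\end{equation}
The infimum is over finite or countable covers of $A$ by sets $B_{n_i}^u(x_i,r)$ with $x_i\in V^u(x)$ and $n_i\ge N$. We extend it to $\L$ by $m_x^\C(A)=m_x^\C(A\cap V^u(x))$.

It is convenient to have one metric for all leaves. Let $d^u(x,y)\in[0,\infty]$ be the infimum of $\sum_i d(x_i,x_{i+1})$ over finite chains from $x$ to $y$ in which consecutive points share a local unstable leaf. Then $d\le d^u$, with equality for points that share a local leaf, and \ref{G1} gives
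\[
d^u(f^{-1}x,f^{-1}y)\le\lambda\,d^u(x,y).
\]
Let $B^u(x,\eps)$ be the open $d^u$-ball, and for $n\ge0$ put
\[
D_n(x,\eps)=f^{-n}B^u(f^nx,\eps).
\]
Thus $D_{n+k}(x,\eps)\subset D_n(x,\lambda^k\eps)$. Applying \ref{G2} inductively, first along a chain and then along an orbit, we get
\begin{equation}\label{eqn:balls}
B^u(x,\eps)=B(x,\eps)\cap V^u(x),\qquad D_n(x,\eps)=B^u_{n+1}(x,\eps)
\qquad\text{for }\eps\le\tau/2.
\end{equation}
In particular, these sets are $d^u$-open.

\section{Main results}\label{sec:results}

\subsection{Assumptions on the map and the potential}

We assume \ref{C1}--\ref{C3}. We also assume that $\ph\colon\L\to\RR$ is continuous and has the \emph{$u$- and $cs$-Bowen properties}. This means that there are $Q_u,Q_{cs},r_0'>0$ such that, for all $x$ and $n$,
\[
|S_n\ph(x)-S_n\ph(y)|\le
\begin{cases}
Q_u&\text{if }y\in B_n^u(x,\tau),\\
Q_{cs}&\text{if }y\in V^{cs}(x)\cap B(x,r_0').
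\end{cases}
\]

\subsection{Statements of main results}

The first result is \cite[Theorem 4.7]{CPZ}, together with the finiteness of the reference measures that its statement requires.

\begin{theorem}\label{thm:main}
Under these assumptions each $m_x^\C$ is a Borel measure, its total mass is bounded away from $0$ and $\infty$ uniformly in $x$, and the following hold.
\begin{enumerate}[label=\upshape{(\arabic*)}]
\item\label{m1} There is a probability measure $\mu_\ph$ such that for every $x\in\L$,
\[
\frac1n\sum_{k=0}^{n-1}\frac{f_*^km_x^\C}{m_x^\C(V^u(x))}\longrightarrow\mu_\ph
\quad\text{in the weak* topology.}
\]
\item\label{m2} $\mu_\ph$ is ergodic, has full support in $\L$, has the Gibbs property, and is the only equilibrium measure for $(\L,f,\ph)$.
\item\label{m3} There is $C_0>0$ such that for every rectangle $R$ with $\mu_\ph(R)>0$ and $\mu_\ph$-a.e.\ $y\in R$, the conditional measure $\mu_y^u$ of $\mu_\ph$ is equivalent to $m_y^\C|_{V_R^u(y)}$, and
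\[
C_0^{-1}\le\frac{d\mu_y^u}{dm_y^\C}(z)\,m_y^\C(R)\le C_0
\quad\text{for $\mu_y^u$-a.e.\ }z.
\]
\item\label{m4} $\mu_\ph$ has local product structure.
\end{enumerate}
\end{theorem}

The proof gives more than \ref{m1}: for \emph{every} $x$, the forward orbit of $m_x^\C$-almost every point is equidistributed with respect to $\mu_\ph$. Uniqueness comes from the second result.

\begin{theorem}\label{thm:unique}
Let $f$ be a continuous map of a compact metric space $X$, and let $\ph\colon X\to\RR$ be continuous. If an ergodic measure $\mu$ is Gibbs with exponent $\alpha$, then $\alpha=P(\ph)$ and $\mu$ is the unique equilibrium measure for $\ph$.
\end{theorem}

\part{Proofs}

\section{Basic properties of reference measures}\label{sec:ref}

We begin by fixing three constants. By \ref{G3}, \ref{G4}, and the $cs$-Bowen property, there is $\delta_0\in(0,\min\{\tau/10,r_0/2\})$ such that
\begin{equation}\label{eqn:cs}
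d(f^k[y,a],f^ka)<\tau/10,\qquad |S_k\ph([y,a])-S_k\ph(a)|\le Q_{cs}
\end{equation}
whenever $d(y,a)<\delta_0$ and $k\ge0$. Choose $\rho\in(0,\delta_0/2)$ so that $[w,z]\in B(p,\delta_0/2)$ whenever $z,w\in B(p,\rho)$. Finally choose an integer $\ell$ with $4\tau\lambda^\ell\le\min\{\rho,r\}$.

Treating the last $\ell$ terms of a Birkhoff sum separately, the $u$-Bowen property gives
\begin{equation}\label{eqn:u}
|S_n\ph(x)-S_n\ph(y)|\le Q_u+2\ell\|\ph\|\quad\text{whenever }y\in D_n(x,3\tau).
\end{equation}
We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ that depends only on the data fixed so far, and $a\asymp b$ if $a\lesssim b\lesssim a$. A subscript indicates further dependence. For measures, these relations are required to hold on all Borel sets.

\subsection{Behavior of covers under iteration and holonomy}

For $\beta\in\RR$, a set $I$ of nonnegative integers, and $A\subset\L$, let
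\[
M_I^\beta(A)=\inf\Big\{\sum_i e^{S_{n_i}\ph(y_i)-n_i\beta}:
A\subset\bigcup_iD_{n_i}(y_i,\rho),\ y_i\in\L,\ n_i\in I\Big\}.
\]
Covers are finite or countable, and $\inf\emptyset=\infty$. This set function is monotone and countably subadditive. It gives both the partition sums and the measures that we need:
\[
Z_n=M^0_{\{n\}},\qquad m^\beta=\lim_{N\to\infty}M^\beta_{[N,\infty)}.
\]
The $d^u$-diameter of $D_n(y,\rho)$ is at most $2\rho\lambda^n$. Hence $m^\beta$ is a metric outer measure for $d^u$, and by Carath\'eodory's criterion it is a Borel measure. The same reasoning applies to $m_x^\C$.

\begin{lemma}\label{lem:covers}
The following hold, with constants that may depend on $\beta$.
\begin{enumerate}[label=\upshape{(\alph*)}]
\item\label{iter} If $A\subset D_n(x,2\tau)$, then $M^\beta_{I+n}(A)\asymp e^{S_n\ph(x)-n\beta}M_I^\beta(f^nA)$.
\item\label{hol} If $A\subset B(y,\delta_0)$, then $M_I^\beta([y,A])\lesssim M^\beta_{I+\ell}(A)$.
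\item\label{same} If $A\subset V^u(x)$, then $m_x^\C(A)\asymp m^{P(\ph)}(A)$.
\end{enumerate}
In particular, \ref{iter} and \ref{hol} hold with $m^\beta$ on both sides.
\end{lemma}

\begin{proof}
We only need to consider covers all of whose members meet the set being covered.

\ref{iter} Since $f^nD_{n+k}(y,\rho)=D_k(f^ny,\rho)$, covers of $A$ correspond to covers of $f^nA$. If $D_{n+k}(y,\rho)$ meets $A$, then $y\in D_n(x,3\tau)$. By \eqref{eqn:u}, $S_{n+k}\ph(y)$ then differs from $S_n\ph(x)+S_k\ph(f^ny)$ by a bounded amount.

\ref{hol} Write $\pi a=[y,a]$. Let $D=D_{n+\ell}(v,\rho)$ be a member of a cover of $A$, and fix $b\in A\cap D$. For $a\in A\cap D$, the points $\pi a$ and $\pi b$ lie on $V^u(y)$, and \eqref{eqn:cs} gives
\[
d(f^k\pi a,f^k\pi b)<2\rho+\tau/5<\tau/2\quad\text{for }0\le k\le n+\ell.
\]
By \eqref{eqn:balls}, $\pi(A\cap D)\subset D_{n+\ell}(\pi b,\tau/2)\subset D_n(\pi b,\rho)$. By \eqref{eqn:cs} and \eqref{eqn:u}, $S_n\ph(\pi b)-S_{n+\ell}\ph(v)$ is bounded. So replacing each $D$ by $D_n(\pi b,\rho)$ gives a cover of $\pi A$ with comparable weight.

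\ref{same} By \eqref{eqn:balls}, the sets in \eqref{eqn:mC} have the form $D_n(y,r)$. If $D_{n+\ell}(y,r)$ or $D_{n+\ell}(y,\rho)$ contains a point $b\in A$, then it lies in $D_{n+\ell}(b,\tau)\subset D_n(b,\min\{\rho,r\})$. By \eqref{eqn:u}, $S_{n+\ell}\ph(y)-S_n\ph(b)$ is bounded. So a cover of either kind gives a cover of the other kind, with comparable weight and with orders shifted by a bounded amount.
\end{proof}

Note that if $A\subset V^u(x)$, then $f^{-n}A\subset D_n(f^{-n}x,2\tau)$, so part \ref{iter} applies to $f^{-n}A$.

\subsection{Uniform transitivity}

The next lemma says that any small unstable ball has an iterate passing alongside any given unstable ball of radius $\rho$.

\begin{lemma}\label{lem:trans}
Given $\eps,\theta>0$, there is $J$ with the following property. For all $x,y\in\L$ there are $0\le j\le J$ and a set $A\subset B(y,\delta_0)$, contained in one local unstable leaf, such that
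\[
f^{-j}A\subset B^u(x,\eps),\qquad [y,A]=B^u(y,\rho),
\]
and $a$ and $[y,a]$ have $\theta$-close orbits for every $a\in A$.
\end{lemma}

\begin{proof}
By \ref{G3} and \ref{G4} there is $\eta\in(0,\rho)$ such that, if $d(x',y)<\eta$ and $b\in B^u(y,\rho)$, then $a=[x',b]$ lies in $B(y,\delta_0)$ and has orbit $\theta$-close to that of $b$. Moreover $[y,a]=[y,b]=b$. So we can take $A=[x',B^u(y,\rho)]$, provided we find $j\le J$ and $x'\in B(y,\eta)$ with $f^{-j}V^u(x')\subset B^u(x,\eps)$.

Take $j_0$ with $2\tau\lambda^{j_0}<\eps/2$. Take $\delta<\eta/2$ such that, if $d(x,q)<\delta$, then $[x,q]$ lies in $B^u(x,\eps/2)$ and has orbit $\eta/2$-close to that of $q$. Cover $\L$ by finitely many nonempty open sets of diameter less than $\delta$. For each pair $O,O'$ of them, \ref{C2} applied to $f^{j_0}O$ and $O'$ gives $j\ge j_0$ and $q\in O\cap f^{-j}O'$. Let $J$ be the largest of these $j$. If $x\in O$ and $y\in O'$, then $x'=f^j[x,q]$ has the required properties.
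\end{proof}

\subsection{Uniform control of partition sums}

\begin{proposition}\label{prop:Z}
There is $\alpha\in\RR$ such that $Z_n(B^u(x,\eps))\asymp_\eps e^{n\alpha}$ for all $x\in\L$, $n\ge0$, and $0<\eps\le\rho$.
\end{proposition}

\begin{proof}
Put $z_n=\sup_xZ_n(B^u(x,\rho))$. Let $E_n(x,\eps)$ be a maximal subset of $B^u(x,\eps)$ whose images under $f^n$ are at mutual $d^u$-distance at least $\rho$. The sets $D_n(y,\rho)$ with $y\in E_n(x,\eps)$ cover $B^u(x,\eps)$. By \eqref{eqn:balls}, $E_n(x,\eps)$ is $(n+1,\rho)$-separated, so its cardinality is bounded in terms of $n$. Thus $e^{-n\|\ph\|}\le z_n<\infty$.

\emph{Submultiplicativity.} Lemma \ref{lem:covers}\ref{iter} gives
\begin{equation}\label{eqn:ball}
Z_{n+k}(D_n(y,\eps))\asymp e^{S_n\ph(y)}Z_k(B^u(f^ny,\eps))\le e^{S_n\ph(y)}z_k.
\end{equation}
Taking $\eps=\rho$ and summing over a cover of any set $A$, we get
\begin{equation}\label{eqn:sub}
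Z_{n+k}(A)\lesssim z_kZ_n(A).
\end{equation}
In particular $z_{n+k}\lesssim z_nz_k$.

\emph{Changing the ball.} Given $x$, $y$, and $\eps$, take $j$ and $A$ from Lemma \ref{lem:trans} with $\theta=1$. Parts \ref{hol} and \ref{iter} of Lemma \ref{lem:covers}, followed by \eqref{eqn:sub}, give
\[
Z_n(B^u(y,\rho))\lesssim Z_{n+\ell}(A)\lesssim_\eps Z_{n+\ell+j}(B^u(x,\eps))\lesssim_\eps Z_n(B^u(x,\eps)).
\]
Taking the supremum over $y$, we obtain
\begin{equation}\label{eqn:move}
Z_n(B^u(x,\eps))\asymp_\eps z_n.
\end{equation}

\emph{Supermultiplicativity.} Let $k\ge\ell$ and $E=E_n(x,\rho/2)$. The sets $D_n(y,\rho/4)$, $y\in E$, lie in $B^u(x,\rho)$, and their images under $f^n$ are at mutual $d^u$-distance at least $\rho/2$. The image of a set $D_{n+k}(v,\rho)$ under $f^n$ has $d^u$-diameter at most $2\rho\lambda^\ell<\rho/2$. So $D_{n+k}(v,\rho)$ meets at most one of the sets $D_n(y,\rho/4)$. Using \eqref{eqn:ball} and \eqref{eqn:move},
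\[
z_{n+k}\ge\sum_{y\in E}Z_{n+k}(D_n(y,\rho/4))
\gtrsim z_k\sum_{y\in E}e^{S_n\ph(y)}
\ge z_kZ_n(B^u(x,\rho/2))\gtrsim z_kz_n.
\]

By submultiplicativity and Fekete's lemma, $\alpha=\lim\frac1n\log z_n$ exists and is finite. Iterating the two inequalities gives a constant $C$ with $C^{-j}z_k^j\le z_{jk}\le C^jz_k^j$ for all $j\ge1$ and $k\ge\ell$. Taking $j$th roots and letting $j\to\infty$ shows that $z_k\asymp e^{k\alpha}$. This extends to the finitely many $k<\ell$, and \eqref{eqn:move} completes the proof.
\end{proof}

\subsection{The leaf measure}

From now on $m=m^\alpha$.

\begin{corollary}\label{cor:m}
For all $x\in\L$, $n\ge0$, and $0<\eps\le\rho$,
\[
m(D_n(x,\eps))\asymp_\eps e^{S_n\ph(x)-n\alpha}\qquad\text{and}\qquad m(V^u(x))\asymp1.
\]
\end{corollary}

\begin{proof}
We have $f^nD_n(x,\eps)=B^u(f^nx,\eps)$, $B^u(x,\rho)\subset V^u(x)$, and $f^{-\ell}V^u(x)\subset B^u(f^{-\ell}x,\rho)$. So by Lemma \ref{lem:covers}\ref{iter} it suffices to prove that $m(B^u(x,\eps))\asymp_\eps1$.

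The upper bound follows from $M^\alpha_{[N,\infty)}\le e^{-N\alpha}Z_N$ and Proposition \ref{prop:Z}. For the lower bound, take a cover of $B^u(x,\eps)$ by sets $D_{n_i}(y_i,\rho)$. The closure of $B^u(x,\eps/2)$ in $V^u(x)$ is compact, so finitely many of these sets cover it. Let $N$ exceed all their orders. Summing over this finite family and using \eqref{eqn:ball} and Proposition \ref{prop:Z}, we get
\[
e^{N\alpha}\lesssim_\eps Z_N(B^u(x,\eps/2))\le\sum_iZ_N(D_{n_i}(y_i,\rho))
\lesssim e^{N\alpha}\sum_ie^{S_{n_i}\ph(y_i)-n_i\alpha}.
\]
Dividing by $e^{N\alpha}$ gives the lower bound.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $x_0\in\L$. Let $\nu$ be the normalized restriction of $m$ to $B^u(x_0,\rho)$, and let $\mu$ be a weak* limit of a subsequence of $\frac1n\sum_{k<n}f^k_*\nu$. Then $\mu$ is an invariant probability measure. We first show that $\mu$ is locally comparable to a product. From this we deduce the Gibbs property, ergodicity, and the form of the conditional measures. Theorem \ref{thm:unique} then finishes the proof.

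\subsection{Product structure of the limit measure}

For $p\in\L$ put $W_p=B^u(p,\rho)$ and $Y_p=V^{cs}(p)\cap B(p,\rho)$. By \ref{G3} and the choice of $\rho$, the map $(z,w)\mapsto[w,z]$ is a homeomorphism from $W_p\times Y_p$ onto the open \emph{box}
\[
T_p=\{q\in B(p,\delta_0):[p,q]\in B(p,\rho)\text{ and }[q,p]\in B(p,\rho)\}\subset B(p,\delta_0/2).
\]
Its inverse is $q\mapsto([p,q],[q,p])$, and we use it to identify $T_p$ with $W_p\times Y_p$. By uniform continuity of the bracket, there is $\eta_0\in(0,\rho)$ with $B(p,3\eta_0)\subset T_p$ for all $p$.

The sets $P_w=W_p\times\{w\}$ are the \emph{plaques} of the box. The plaque through $q$ is $T_p\cap V^u(q)$. It contains a $d^u$-ball about $q$ and has $d^u$-diameter at most $\delta_0$. Lemma \ref{lem:covers}\ref{hol}, applied to the mutually inverse maps $[w,\cdot]$ and $[p,\cdot]$, gives
\begin{equation}\label{eqn:plaque}
m(A\times\{w\})\asymp m(A)\quad\text{for }A\subset W_p,\ w\in Y_p.
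\end{equation}
In particular $m(P_w)\asymp1$.

\begin{proposition}\label{prop:product}
For each $p\in\L$ there is a measure $\sigma_p$ on $Y_p$, of mass at most $1$, such that $\mu|_{T_p}\asymp m|_{W_p}\otimes\sigma_p$. The constants do not depend on $p$.
\end{proposition}

\begin{proof}
Write $\nu_k=f^k_*\nu$, and call a plaque $P$ \emph{$k$-full} if $f^{-k}P\subset B^u(x_0,\rho)$. On a $k$-full plaque, Lemma \ref{lem:covers}\ref{iter} shows that $\nu_k$ is comparable to a positive multiple of $m$. So there are at most countably many $k$-full plaques, and by \eqref{eqn:plaque} each of them satisfies
\[
\nu_k|_{P_w}\asymp\nu_k(P_w)\,m|_{W_p}\otimes\delta_w.
\]
Put $\sigma^k=\sum\nu_k(P_w)\delta_w$, with the sum taken over the $k$-full plaques. The restriction of $\nu_k$ to their union is then comparable to $m|_{W_p}\otimes\sigma^k$.

If $z\in B^u(x_0,\rho)$ and $f^kz$ lies on a plaque that is not $k$-full, then
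\[
\rho-\delta_0\lambda^k\le d^u(x_0,z)<\rho.
\]
The sets defined by these inequalities decrease to the empty set. Hence the $\nu_k$-measure of the remaining plaques tends to $0$.

The measures $\sigma^k$ have mass at most $1$, and $Y_p$ is locally compact and separable. Along a further subsequence, $\frac1n\sum_{k<n}\sigma^k$ therefore converges vaguely to some $\sigma_p$. Let $F\ge0$ be continuous with compact support in $T_p$. Then $F$ extends by zero to a continuous function on $\L$, and $w\mapsto\int_{W_p}F(z,w)\,dm(z)$ is continuous with compact support in $Y_p$. Averaging over $k$ and passing to the limit gives
\[
\int F\,d\mu\asymp\int F\,d(m|_{W_p}\otimes\sigma_p).
\]
By regularity, the same comparison holds for Borel sets.
\end{proof}

\subsection{Full support and the Gibbs property}\label{sec:gibbs}

Choose $p$ with $\mu(T_p)>0$ and choose $w\in\supp\sigma_p$. Since $m$ is positive on unstable balls, Proposition \ref{prop:product} shows that $P_w\subset\supp\mu$. Thus $\supp\mu$ contains an unstable ball and all its iterates. Their union is dense by Lemma \ref{lem:trans}, so $\mu$ has full support. By compactness,
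\begin{equation}\label{eqn:pos}
\inf_{p\in\L}\mu(B(p,\delta))>0\quad\text{for every }\delta>0.
\end{equation}

Now let $\eps\in(0,\eta_0/2)$ be so small that $q$ and $[p,q]$ have $\rho/2$-close orbits whenever $d(p,q)<\eps$. Then \eqref{eqn:balls} gives
\[
B_n(p,\eps)\subset D_{n-1}(p,\rho)\times Y_p.
\]
By Proposition \ref{prop:product} and Corollary \ref{cor:m}, $\mu(B_n(p,\eps))\lesssim e^{S_n\ph(p)-n\alpha}$.

For the lower bound, use \ref{G3} and \ref{G4} to choose $\delta=\delta(\eps)>0$ such that $[w,z]$ and $z=[p,z]$ have $\eps/2$-close orbits whenever $z\in W_p$ and $w\in Y:=Y_p\cap B(p,\delta)$. Then
\[
B_n(p,\eps)\supset D_n(p,\eps/2)\times Y.
\]
The set $W_p\times Y$ contains a ball about $p$ whose radius depends only on $\eps$. So $\sigma_p(Y)\gtrsim\mu(W_p\times Y)\gtrsim_\eps1$ by \eqref{eqn:pos}. Proposition \ref{prop:product} and Corollary \ref{cor:m} now give $\mu(B_n(p,\eps))\gtrsim_\eps e^{S_n\ph(p)-n\alpha}$. Thus $\mu$ is Gibbs with exponent $\alpha$.

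\subsection{Ergodicity via the Hopf argument}\label{sec:hopf}

\begin{proposition}\label{prop:hopf}
For every continuous $\psi\colon\L\to\RR$ and every $y\in\L$, we have $\frac1nS_n\psi\to\int\psi\,d\mu$ at $m$-a.e.\ point of $V^u(y)$. Moreover, $\mu$ is ergodic.
\end{proposition}

\begin{proof}
The forward and backward averages of $\psi$ converge to the same limit at $\mu$-a.e.\ point. By Proposition \ref{prop:product}, Fubini's theorem, and \eqref{eqn:plaque}, there is a plaque on which they do so $m$-almost everywhere. Backward orbits of points on this plaque are asymptotic, so the limit takes a single value $c$ there. Let $E$ be the invariant Borel set of points where $\frac1nS_n\psi$ does not converge to $c$. We have found a ball $B^u(x,\eps)$ with $m(E\cap B^u(x,\eps))=0$.

Given $y\in\L$ and $\theta>0$, take $j$ and $A$ from Lemma \ref{lem:trans}. The set $f^{-j}(A\cap E)$ is $m$-null. By Lemma \ref{lem:covers}, so are $A\cap E$ and $[y,A\cap E]$. Hence $m$-a.e.\ $b\in B^u(y,\rho)$ has orbit $\theta$-close to that of a point outside $E$, and therefore
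\[
\limsup_{n\to\infty}\Big|\frac1nS_n\psi(b)-c\Big|\le\omega_\psi(\theta).
\]
Letting $\theta\to0$ along a sequence gives $m(E\cap B^u(y,\rho))=0$. Each local leaf is covered by countably many such balls, so $E$ is $m$-null on every local leaf.

Bounded convergence now gives $\int\frac1nS_n\psi\,d\nu\to c$, so $c=\int\psi\,d\mu$ by the definition of $\mu$. Finally, $\mu(E)=0$ by \eqref{eqn:plaque}, Proposition \ref{prop:product}, and Fubini's theorem. Thus every continuous function has $\mu$-a.e.\ constant Birkhoff limit, and $\mu$ is ergodic.
\end{proof}

\subsection{Conditional measures and local product structure}\label{sec:cond}

If $R$ is a rectangle with $\diam R<\eta_0$ and $p\in R$, then $R$ is the subset $V_R^u(p)\times V_R^{cs}(p)$ of $T_p$. Restricting Proposition \ref{prop:product} to $R$ shows that $\mu$ has local product structure.

Next let $S$ be any Borel subset of a box with $\mu(S)>0$, partitioned by plaques. By Proposition \ref{prop:product}, Fubini's theorem, and \eqref{eqn:plaque}, almost every element $V$ of this partition has $m(V)>0$, and its conditional measure $\mu_V$ satisfies
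\begin{equation}\label{eqn:cond}
\mu_V\asymp m|_V/m(V).
\end{equation}

We extend \eqref{eqn:cond} to a rectangle $R$ of any size by pulling back. Fix $k$ with $2\tau\lambda^k<\eta_0$. Cover $R$ by finitely many nonempty compact sets $K\subset R$ such that $\diam f^{-i}K<\eta_0$ for $0\le i\le k$. Put $R_K=\bigcup_{y\in K}V_R^u(y)$. This set is Borel, and indeed $\sigma$-compact, because the local leaves vary continuously. It is a union of partition elements, so restricting $\mu$ from $R$ to $R_K$ does not change the conditional measures.

For $p\in f^{-k}K$, the set $S=f^{-k}R_K$ lies in $B(p,2\eta_0)\subset T_p$. For $y\in K$, the set $f^{-k}V_R^u(y)$ lies in the plaque through $f^{-k}y$. If $y,y'\in K$ give the same plaque, then $y'\in V^u(y)$ by \ref{G2} and the choice of $K$, so $V_R^u(y')=V_R^u(y)$. Thus $f^k$ carries the partition of $S$ by plaques to the given partition of $R_K$.

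The map $f^k$ preserves $\mu$. By Lemma \ref{lem:covers}\ref{iter}, on each partition element it multiplies $m$ by a constant, up to a uniformly bounded factor. So \eqref{eqn:cond} gives
\begin{equation}\label{eqn:condR}
\mu_y^u\asymp\frac{m|_{V_R^u(y)}}{m(V_R^u(y))}\quad\text{for $\mu$-a.e.\ }y\in R,
\end{equation}
with constants independent of $R$ and $y$.

\subsection{Completion of the proof}

We have shown that $\mu$ is ergodic, fully supported, and Gibbs with exponent $\alpha$. By Theorem \ref{thm:unique}, $\alpha=P(\ph)$ and $\mu_\ph:=\mu$ is the unique equilibrium measure. This proves \ref{m2}.

Lemma \ref{lem:covers}\ref{same} now gives $m_x^\C\asymp m|_{V^u(x)}$. So the bounds on the total mass follow from Corollary \ref{cor:m}, and \ref{m3} follows from \eqref{eqn:condR}. Statement \ref{m4} was proved in \S\ref{sec:cond}.

Finally, apply Proposition \ref{prop:hopf} to a countable dense set of functions $\psi$. It shows that for every $x$, the forward orbit of $m_x^\C$-a.e.\ point is equidistributed with respect to $\mu_\ph$. Bounded convergence then gives \ref{m1}.\qed

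\section{Proof of Theorem \ref{thm:unique}}\label{sec:unique}

This section is independent of \S\S\ref{sec:ref}--\ref{sec:main}. The main step bounds the pressure of a perturbed potential by an integral involving a single time $n$.

\begin{lemma}\label{lem:key}
Let $\mu$ be Gibbs with exponent $\alpha$. For every sufficiently small $\eps>0$, every continuous $\psi\colon X\to\RR$, and every $n\ge1$,
\begin{equation}\label{eqn:key}
P(\ph+\psi)\le\alpha+\omega_\psi(\eps)+\frac1n\log\Big(Q(\eps)\int e^{S_n\psi}\,d\mu\Big).
\end{equation}
\end{lemma}

\begin{proof}
Assume that \eqref{eqn:gibbs} holds at all scales up to $3\eps$. Let $0<\eta<\eps$, let $N=kn$, and let $F\subset X$ be $(N,\eta)$-separated. To each $z\in F$ associate the set
\[
\Pi_z=B_n(z,\eps)\times B_n(f^nz,\eps)\times\dots\times B_n(f^{(k-1)n}z,\eps)\subset X^k.
\]
On $X^k$ consider the product measure $\mu^k$ and the function $H(x_1,\dots,x_k)=\prod_je^{S_n\psi(x_j)}$. On $\Pi_z$ we have $H\ge e^{S_N\psi(z)-N\omega_\psi(\eps)}$, and \eqref{eqn:gibbs} gives $\mu^k(\Pi_z)\ge Q(\eps)^{-k}e^{S_N\ph(z)-N\alpha}$. Therefore
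\begin{equation}\label{eqn:one}
e^{S_N(\ph+\psi)(z)}\le Q(\eps)^ke^{N(\alpha+\omega_\psi(\eps))}\int_{\Pi_z}H\,d\mu^k.
\end{equation}

We claim that no point of $X^k$ lies in more than $L:=Q(3\eps)Q(\eta/2)$ of the sets $\Pi_z$. Suppose the sets $\Pi_z$ with $z\in F'\subset F$ have a common point. Then the points of $F'$ are at mutual $d_N$-distance less than $2\eps$. The balls $B_N(z,\eta/2)$, $z\in F'$, are disjoint, and their union $G$ lies in $B_N(z,3\eps)$ for every $z\in F'$. By \eqref{eqn:gibbs},
\[
\mu(G)\le\mu(B_N(z,3\eps))\le L\,\mu(B_N(z,\eta/2))\quad\text{for every }z\in F'.
\]
Summing over $F'$ gives $\#F'\cdot\mu(G)\le L\mu(G)$. Since $\mu(G)>0$ when $F'$ is nonempty, the claim follows.

Now sum \eqref{eqn:one} over $F$ and take the supremum over $F$. This gives
\[
\Zsep_{kn}(\ph+\psi,\eta)\le L\Big(Q(\eps)\,e^{n(\alpha+\omega_\psi(\eps))}\int e^{S_n\psi}\,d\mu\Big)^k.
\]
The constant $L$ does not depend on $k$. Take logarithms, divide by $kn$, and let $k\to\infty$ and then $\eta\to0$. By \eqref{eqn:P} we obtain \eqref{eqn:key}.
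\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Taking $\psi=0$ and $n\to\infty$ in \eqref{eqn:key} gives $P(\ph)\le\alpha$. For the reverse inequality, let $\xi$ be a finite Borel partition into sets of diameter less than $\eps$. The element of $\xi_n=\bigvee_{k<n}f^{-k}\xi$ containing $x$ lies in $B_n(x,\eps)$, so \eqref{eqn:gibbs} gives
\[
H_\mu(\xi_n)=-\int\log\mu(\xi_n(x))\,d\mu(x)\ge n\alpha-n\int\ph\,d\mu-\log Q(\eps).
\]
Hence $h_\mu(f)+\int\ph\,d\mu\ge\alpha$. By \eqref{eqn:P}, $P(\ph)=\alpha$ and $\mu$ is an equilibrium measure.

Let $\nu$ be any equilibrium measure and let $\psi$ be continuous. For $t>0$, \eqref{eqn:P} gives $P(\ph+t\psi)\ge\alpha+t\int\psi\,d\nu$. Fix $s>0$, put $t=s/n$, and apply \eqref{eqn:key} to $t\psi$. After subtracting $\alpha$ and dividing by $t$, we get
\[
\int\psi\,d\nu\le\omega_\psi(\eps)+\frac{\log Q(\eps)}{s}+\frac1s\log\int e^{\frac sn S_n\psi}\,d\mu.
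\]
As $n\to\infty$, the last term tends to $\int\psi\,d\mu$ by the ergodic theorem and bounded convergence. Letting $s\to\infty$ and then $\eps\to0$, we obtain $\int\psi\,d\nu\le\int\psi\,d\mu$. The same holds for $-\psi$, so $\nu=\mu$.
\end{proof}

\end{document}
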